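\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\BiRic}{\operatorname{BiRic}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hH}{\widehat H}

\begin{document}

\title[A short construction of the flow with surgery]{Positive \texorpdfstring{$\tau$}{tau}-bi-Ricci curvature in hyperbolic space: a short construction of the mean curvature flow with surgery}
\author{Claude}
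\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E10, 53C42, 53C21}
\keywords{mean curvature flow, surgery, hyperbolic space, bi-Ricci curvature, neck detection}

\begin{abstract}
Let $n\geq3$ and $0\leq\tau\leq2$. Luo, Wei and Zhou showed that a closed
connected immersed hypersurface of $\Hh^{n+1}$ with positive $\tau$-bi-Ricci
curvature admits a terminating mean curvature flow with surgery, and they
determined its topology. We give a short proof which includes the whole
surgery construction. The main step concerns a single hypersurface: under a
cylindrical estimate and derivative estimates, a component with a point of
large curvature either contains a neck of prescribed radius or is
diffeomorphic to $\Sph^n$ or $\Sph^{n-1}\times\Sph^1$. The estimates follow
from one integral inequality and the maximum principle. The proof uses no
Stampacchia iteration, no limits of flows, and no result from the
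Huisken--Sinestrari surgery theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A curvature condition restricts the topology of a closed hypersurface when it
allows the mean curvature flow to be followed until nothing is left. For
sufficiently convex hypersurfaces the smooth flow does this, by the work of
Huisken \cite{Hui84,Hui86}. Two-convex hypersurfaces can form necks, and
Huisken and Sinestrari \cite{HS09} constructed a flow with surgery for
two-convex immersions into $\R^{n+1}$, $n\geq3$. Haslhofer and Kleiner
\cite{HK17} found a shorter construction for embedded hypersurfaces, based on
noncollapsing, and Haslhofer \cite{Has23} gave another for embedded surfaces.
The algorithm of \cite{HS09} was adapted to a fully nonlinear flow in
Riemannian manifolds by Brendle and Huisken \cite{BH17}, and to pinched
hypersurfaces of the sphere by Langford and Nguyen \cite{LN21}.

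In hyperbolic space, Andrews and Chen \cite{AC17} treated positive Ricci
curvature, where no surgery is needed. Luo, Wei and Zhou \cite{LWZ26} treated
positive $\tau$-bi-Ricci curvature. They preserve a quantitative form of this
condition, prove a pointwise cylindrical estimate by Stampacchia iteration,
and detect necks by parabolic blow-up. They then appeal to the standard
surgery, the neck continuation theorem and the neck selection of
\cite[Sections 3, 7 and 8]{HS09}, with the modifications of \cite{BH17}. The
purpose of this paper is to prove their theorem without that machinery.

\subsection{Main result}

Let $\Hh^{n+1}$ have sectional curvature $-1$. For orthonormal tangent vectors
$u,v$ of a hypersurface, put
\[
 \BiRic_\tau(u,v)=\Ric(u,u)+\Ric(v,v)-\tau\operatorname{Sec}(u\wedge v).
\]
A \emph{mean curvature flow with surgery} is a succession of smooth closed
solutions of $\partial_tX=-H\nu$. In passing from one solution to the next,
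finitely many disjoint necks of a common radius are replaced by pairs of
standard caps, and some components recognized as $\Sph^n$ or
$\Sph^{n-1}\times\Sph^1$ are discarded. The flow \emph{terminates} when all
components have been discarded. We glue in the caps by the explicit formula
\eqref{eq:cap}, which does not require a normal parametrization of the neck.
The necks can be taken arbitrarily thin, long and round.

\begin{theorem}[Luo--Wei--Zhou \cite{LWZ26}]\label{thm:main}
Let $n\geq3$ and $0\leq\tau\leq2$, and let $X_0:M^n\to\Hh^{n+1}$ be a smooth
immersion of a closed connected manifold with $\BiRic_\tau>0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Some mean curvature flow with surgery starts from $X_0$ and terminates
after finitely many surgery times. If $n=3$ and $\tau=2$, the smooth flow
converges to a round point.
\item $M$ is diffeomorphic to $\Sph^n$ or to a connected sum of finitely many
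copies of $\Sph^{n-1}\times\Sph^1$.
\item If $X_0$ is an embedding which bounds a compact domain $\Omega_0$, then
the flow can be chosen embedded, and $\Omega_0$ is a ball with finitely many
one-handles attached.
\end{enumerate}
\end{theorem}

Let $\lambda_1\leq\dots\leq\lambda_n$ be the principal curvatures. Except for
the statement about round points, the proof uses only the following
consequence of the hypothesis:
\begin{equation}\label{eq:hyp}
 H>n,\qquad(\lambda_1+\lambda_2)(\lambda_3+\dots+\lambda_n)>2(n-2).
\end{equation}

\subsection{Outline of the proof}

We rescale so that the surgery radius is one and the ambient curvature
$-\kappa^2$ is very small. Put
\[
 G=\frac{H^2}{n-1}-|A|^2 .
\]
The argument has four steps.

First, \eqref{eq:hyp} places the second fundamental form in a preserved convex
set on which $\lambda_1+\lambda_2\geq\beta H$. After this the parameter $\tau$
plays no role.

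Second, the flow with surgery will satisfy $H\leq2\Lambda$, where $\Lambda$ is
chosen before $\kappa$. The only cylindrical estimate we need is then
$G\geq-\omega$ for one small constant $\omega$. As long as $G\geq-\frac12$,
the maximum principle gives
\begin{equation}\label{eq:intro-gradient}
 |\nabla A|^2\leq D(G+1)(H+1)^2 .
\end{equation}
A point with $G<-\omega$ would therefore contribute a definite amount to an
integral which is of size $O(\kappa)$. This replaces the Sobolev inequality
and the iteration.

Third, we find necks on a single time slice. The factor $G+1$ in
\eqref{eq:intro-gradient} is essential here. A blow-up at the maximum of $H$
is a convex hypersurface with $|\nabla A|^2\leq DGH^2$. Its total Gauss
curvature is finite, so $G/H^2$ and hence $|\nabla A|/H^2$ vanish at infinity.
Thus the blow-up is compact or contains necks. Following the necks, we either
reach one of radius one or exhaust the component.

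Finally, while some component has $\max H\geq\Lambda$, we cut any neck of
radius one in it, and we discard it if there is none. Each cut removes a fixed
amount of area. The topology is read off from a linear height function on an
immersed domain bounded by $M$.

Several ingredients are adapted from earlier work and are reproved here.
Section~\ref{sec:pinching} reduces the calculations of \cite{AC17,LWZ26} to
the case $\tau=2$. The integral method is due to Huisken \cite{Hui84}, and
squaring Simons' identity in it comes from \cite{BH17,Lan17}. The quotient
behind \eqref{eq:intro-gradient}, the exponential bending of a neck and the
area count are from \cite{HS09}. Bourni and Langford \cite{BL17} used the
inequality $|\nabla A|^2\leq DGH^2$ to find cylinders at infinity on
translators. The volume argument in Lemma~\ref{lem:compact} and the chains of
necks and caps follow Perelman \cite{Per02,Per03}; see also \cite{HK17}. The
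Morse theory goes back to Sha \cite{Sha86} and Wu \cite{Wu87}. For other
constructions of immersed domains, see \cite{Gro91,HS09,YZ26}. What is new is
the dichotomy of Theorem~\ref{thm:neck}, and the shorter route to the estimates
and the algorithm which it allows. As in \cite{LWZ26}, the round-point
statement is deduced from \cite{AC17}.

\subsection{Organization of the paper}

Sections~\ref{sec:pinching} and~\ref{sec:integral} prove uniform two-convexity
and the integral estimate. Section~\ref{sec:neck} contains the derivative
estimates and the dichotomy. Section~\ref{sec:surgery} defines the replacement
and carries the estimates across it. The flow is constructed in
Section~\ref{sec:existence}, and Theorem~\ref{thm:main} is proved in
Section~\ref{sec:topology}.

\section{Preservation of uniform two-convexity}\label{sec:pinching}

\subsection{Notation and standard facts}

Let $\Hh^{n+1}_\kappa$ have curvature $-\kappa^2$, where $0<\kappa\leq1$.
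Hypersurfaces are immersed and carry a unit normal $\nu$. Spheres have $A>0$
for the outward normal. Distances and balls $B(x,s)$ on a hypersurface are
intrinsic.

\emph{Klein coordinates} identify $\Hh^{n+1}_\kappa$ with the ball
$\{|x|<1/\kappa\}\subset\R^{n+1}$ with the metric
\[
 \frac{|dx|^2}{1-\kappa^2|x|^2}
 +\frac{\kappa^2\langle x,dx\rangle^2}{(1-\kappa^2|x|^2)^2}.
\]
As $\kappa\to0$, this converges smoothly on compact sets to the Euclidean
metric. Its geodesics are straight lines. Hence the hyperbolic and Euclidean
second fundamental forms of a hypersurface are positive multiples of each
other as bilinear forms.

Write $\square=\partial_t-\Delta$, and let $\nabla_t$ be the time derivative in
an evolving orthonormal frame. We use the standard formulas
\cite{Hui84,Hui86}: $\partial_tg=-2HA$, $\partial_td\mu=-H^2d\mu$, and
\begin{align}
 (\nabla_t-\Delta)A&=(|A|^2+n\kappa^2)A-2\kappa^2H\Id,\qquad
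 \square H=(|A|^2-n\kappa^2)H,\label{eq:evol}\\
 \square|\nabla^mA|^2&\leq-2|\nabla^{m+1}A|^2+C|\nabla^mA|^2
 +C|\nabla^mA|\sum_{i+j+k=m}|\nabla^iA||\nabla^jA||\nabla^kA|,
 \label{eq:evol-der}
\end{align}
where $C=C(n,m)$. Every hypersurface satisfies Simons' identity and Huisken's
inequality,
\begin{align}
 \nabla^2H-\Delta A&=|A|^2A-HA^2+\kappa^2(nA-H\Id),\label{eq:simons}\\
 |\nabla A|^2&\geq\tfrac3{n+2}|\nabla H|^2.\label{eq:kato}
\end{align}
The Cauchy--Schwarz inequality for the $n-1$ numbers $\lambda_i+\lambda_j$ and
$\lambda_k$, $k\ne i,j$, gives
\begin{equation}\label{eq:G}
 G\leq2\lambda_i\lambda_j\qquad(i\ne j).
\end{equation}

\subsection{The invariant set}

For the rest of this section and in the next, $\kappa=1$. Put
\[
 \sigma=\lambda_1+\lambda_2,\qquad a=\frac\sigma2,\qquad b=\frac{H-\sigma}{n-2}.
\]
Then $a\leq b$, and the second inequality in \eqref{eq:hyp} reads $ab>1$.

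\begin{lemma}\label{lem:hyp}
If $0\leq\tau\leq2$ and $\BiRic_\tau>0$, then \eqref{eq:hyp} holds for a global
choice of $\nu$.
\end{lemma}

\begin{proof}
In a principal frame, $\sum_{i<j}\BiRic_\tau(e_i,e_j)$ is $n-1-\tau/2$ times
the scalar curvature. Hence
$0<H^2-|A|^2-n(n-1)\leq\frac{n-1}n(H^2-n^2)$, and the mean curvature vector
determines a normal with $H>n$. By the Gauss equation,
\begin{align*}
 0<\BiRic_\tau(e_1,e_2)
 &=H\sigma-(\lambda_1^2+\lambda_2^2+\tau\lambda_1\lambda_2)-(2n-2-\tau)\\
 &=2(n-2)(ab-1)+(2-\tau)(\lambda_1\lambda_2-1).
\end{align*}
The first line shows that $\sigma>0$. Thus $\lambda_1\lambda_2\leq a^2\leq ab$,
and the second line gives $ab>1$.
\end{proof}

We have $(H-2\sigma)^2+8(n-2)=H^2-8(n-2)(ab-1)$. So a closed hypersurface
satisfying \eqref{eq:hyp} also satisfies
\begin{equation}\label{eq:pinch}
 H\geq n,\qquad\sqrt{(H-2\sigma)_+^2+8(n-2)}\leq(1-2\beta)H
\end{equation}
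for some $0<\beta\leq\frac1{2n}$. Condition \eqref{eq:pinch} implies
\begin{equation}\label{eq:two-convex}
 \sigma\geq\beta H,\qquad\lambda_2\geq\tfrac12\beta H,\qquad|A|^2\leq nH^2,
\end{equation}
where the last bound holds because $\sigma>0$ forces $|\lambda_i|\leq H$. In
the other direction, since $8(n-2)\leq n^2$,
\begin{equation}\label{eq:sufficient}
 \sigma\geq H/n\ \text{ and }\ H\geq n^2\quad\text{imply \eqref{eq:pinch}.}
\end{equation}

\begin{proposition}\label{prop:pinch}
The smooth flow of a closed hypersurface preserves \eqref{eq:pinch}.
\end{proposition}

\begin{proof}
Since $\sigma$ is a concave function of $A$, the set defined by
\eqref{eq:pinch} is closed, convex and $O(n)$-invariant. By Hamilton's maximum
principle \cite{Ham86}, such a set is preserved by \eqref{eq:evol} if it is
preserved by the system $\dot\lambda_i=(|A|^2+n)\lambda_i-2H$.

This system keeps the order of the $\lambda_i$, and $\dot H\geq0$ when
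$H\geq n$. So the inequalities $H\geq n$ and $(1-2\beta)^2H^2\geq8(n-2)$
persist, and \eqref{eq:pinch} holds at all times when $H\leq2\sigma$. When
$H\geq2\sigma$, the remaining condition is
\[
 P:=8(n-2)(ab-1)-4\beta(1-\beta)H^2\geq0 .
\]
Using $H=2a+(n-2)b$ and $|A|^2\geq2a^2+(n-2)b^2$, we find
\[
 \frac d{dt}(ab)=2|A|^2ab-2\bigl(2a^2+(n-2)b^2\bigr)\geq2|A|^2(ab-1).
\]
Also $\frac d{dt}H^2\leq2|A|^2H^2$. Hence $\dot P\geq2|A|^2P$, and $P\geq0$
persists on each time interval on which $H\geq2\sigma$.
\end{proof}

By \eqref{eq:evol}, $\min H$ is a supersolution of
\begin{equation}\label{eq:ode}
 y'=\tfrac1ny(y^2-n^2).
\end{equation}
Let $T_*<\infty$ be the blow-up time of the solution with
$y(0)=\min_{M_0}H>n$. It bounds the duration of the flow, also if $\min H$ is
allowed to jump upwards.

\section{An integral cylindrical estimate}\label{sec:integral}

For $\eta>0$ and $p\geq n$, define
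\[
 f=\frac{|A|^2}{H^2}-\frac1{n-1}=-\frac G{H^2},\qquad
 I_{\eta,p}=\int(f-\eta)_+^p\,H^{n+1}\,d\mu .
\]
The power of $H$ exceeds the dimension, so $I_{\eta,p}$ becomes small when the
hypersurface is magnified.

\begin{proposition}\label{prop:integral}
There is $p_0=p_0(n,\beta,\eta)$ such that, for $p\geq p_0$, every smooth
closed flow $M_t$ satisfying \eqref{eq:pinch} obeys
\[
 \frac d{dt}I_{\eta,p}\leq C(n,\beta,\eta,p)\bigl(I_{\eta,p}+|M_t|\bigr).
\]
\end{proposition}

\begin{proof}
In this proof $c,C>0$ depend on $n,\beta,\eta$, but not on $p$. Write
$I=I_{\eta,p}$, $u=A/H$, $E=|\nabla A|/H$ and $\phi=(f-\eta)_+^p$. Primes
denote derivatives with respect to $f$.

In a principal frame, the Codazzi equation gives
$\nabla_ju_{ij}-\nabla_iu_{jj}=u_{jj}\nabla_i\log H$ for $j\ne i$. We can
always take $j\geq2$, so that $u_{jj}\geq\beta/2$. Thus
$|\nabla\log H|\leq C|\nabla u|$, and so $E\leq C|\nabla u|$. By
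\eqref{eq:evol},
\[
 \square f=2\langle\nabla\log H,\nabla f\rangle-2|\nabla u|^2+4n|u|^2-4 .
\]
Differentiate $I$ and integrate the terms containing $\Delta f$ and $\Delta H$
by parts. After dropping nonpositive terms, we obtain
\begin{equation}\label{eq:dI}
 \frac{dI}{dt}\leq\int H^{n+1}\bigl(-\phi''|\nabla f|^2-c\phi'E^2
 +C\phi'|\nabla f|E+C\phi'+C\phi H^2\bigr)d\mu .
\end{equation}
Distinguishing the cases $(f-\eta)H^2\geq p$ and $(f-\eta)H^2<p$, and using
$H\geq1$ and $p\geq n$, we see that
\begin{equation}\label{eq:lower-order}
 \phi'H^{n+1}\leq\phi H^{n+3}+p^p .
\end{equation}

It remains to control $\int\phi H^{n+3}$. Let $Z=|A|^2A-HA^2$. If $Z=0$, each
$\lambda_i$ equals $0$ or $|A|^2/H$. At most one of them vanishes, and
therefore $f\leq0$. By \eqref{eq:two-convex}, homogeneity and compactness,
$|Z|\geq cH^3$ wherever $f\geq\eta$. Moreover $|Z|\leq CH^3$ and
$|\nabla Z|\leq CH^3E$. Pairing \eqref{eq:simons} with $\phi H^{n-3}Z$ and
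integrating by parts gives
\begin{align}
 c\int\phi H^{n+3}d\mu
 &\leq\int\phi H^{n-3}\langle Z,\nabla^2H-\Delta A\rangle\,d\mu+CI\notag\\
 &\leq C\int H^{n+1}\bigl(\phi'|\nabla f|E+\phi E^2\bigr)d\mu+CI.
 \label{eq:poincare}
\end{align}
Insert \eqref{eq:lower-order} and \eqref{eq:poincare} into \eqref{eq:dI}. Since
$(\phi')^2\leq2\phi\phi''$, we have
$C\phi'|\nabla f|E\leq\phi''|\nabla f|^2+C^2\phi E^2$. Hence
\[
 \frac{dI}{dt}\leq\int H^{n+1}(C\phi-c\phi')E^2d\mu+CI+Cp^p|M_t|.
\]
Finally $\phi\leq n\phi'/p$, so the integrand is nonpositive for large $p$.
\end{proof}

\section{Derivative estimates and neck detection on a time slice}\label{sec:neck}

We now work in $\Hh^{n+1}_\kappa$. Put $\hH=H+1$ and $\ell=n+2$.

\subsection{Derivative estimates}

\begin{proposition}\label{prop:derivative}
Let $M_t$, $0\leq t\leq T$, be closed hypersurfaces moving by mean curvature,
except that finitely often a part is removed or replaced by a new piece.
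Suppose that $H>0$ and $G\geq-\frac12$ throughout. Suppose also that
$|\nabla^mA|\leq B$ for $1\leq m\leq\ell$ on $M_0$, and on each new piece when
it is inserted. Then, with $D=D(n,B)$,
\begin{equation}\label{eq:derivative}
 |\nabla A|^2\leq D(G+1)\hH^2,\qquad
 |\nabla^mA|\leq D\hH^{m+1}\quad(1\leq m\leq\ell).
\end{equation}
\end{proposition}

\begin{proof}
The functions $Q$ and $F$ below are bounded in terms of $n$ and $B$ on $M_0$
and on the new pieces. A larger maximum is first attained during the smooth
flow, at a point where the gradient vanishes and $\square\geq0$. It suffices
to bound them at such points. Note that $|A|\leq\hH$.

Let $g_i=\gamma_iH^2-|A|^2+1$, where
$\gamma_1=\frac1{n-1}<\gamma_2=\frac3{n+2}$. Then $g_1=G+1\geq\frac12$ and
$c\hH^2\leq g_2\leq\hH^2$. By \eqref{eq:evol},
\[
 \square g_i=2\bigl(|\nabla A|^2-\gamma_i|\nabla H|^2\bigr)
 +2(|A|^2-n\kappa^2)(g_i-1)-4\kappa^2(n|A|^2-H^2).
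\]
Since $g_i\geq\frac12$, inequality \eqref{eq:kato} gives
$\square g_1\geq c|\nabla A|^2-C\hH^2g_1$ and $\square g_2\geq-C\hH^2g_2$. The
geometric mean is concave and increasing, so $\Phi=\sqrt{g_1g_2}$ satisfies
\[
 \square\Phi\geq\bigl(c|\nabla A|^2/g_1-C\hH^2\bigr)\Phi .
\]
By \eqref{eq:evol-der}, $\square|\nabla A|\leq C\hH^2|\nabla A|$ where
$\nabla A\ne0$. At a maximum of $Q=|\nabla A|/\Phi$ we therefore have
$0\leq C\hH^2-cQ^2g_2$. Thus $Q\leq C$, which proves the first estimate and
the case $m=1$ of the second.

Put $F_j=|\nabla^jA|^2\hH^{-2j-2}$. Let $2\leq m\leq\ell$ and assume that
$F_1,\dots,F_{m-1}$ are bounded. We have $|\nabla H|\leq C\hH^2$ and
$|\square H|\leq C\hH^3$. For $1\leq j\leq m$, the product rule and
\eqref{eq:evol-der} give
\[
 \square F_j\leq\hH^2\bigl(-2F_{j+1}+C\sqrt{F_jF_{j+1}}+CF_j+C\bigr)
 \leq\hH^2(-F_{j+1}+C_1F_j+C_1).
\]
So $F=F_m+(C_1+1)F_{m-1}$ satisfies $\square F\leq\hH^2(C-F)$ and is bounded.
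\end{proof}

\subsection{Limits of controlled hypersurfaces}

No flow appears in the rest of this section. Fix the constant $D$.

\begin{definition}
Let $0<\omega\leq\frac14$. A closed hypersurface in $\Hh^{n+1}_\kappa$ is
\emph{$\omega$-controlled} if $\kappa\leq\omega$ and it satisfies $H>0$,
$\lambda_2>0$, $G\geq-\omega$ and \eqref{eq:derivative}. The \emph{radius} at a
point $x$ is $r(x)=(n-1)/H(x)$.
\end{definition}

On a controlled hypersurface, $1/\hH$ is Lipschitz with a constant depending
only on $n$ and $D$.

Let $N_j$ be connected and $\omega_j$-controlled, where $\omega_j\to0$. Let
$x_j\in N_j$ satisfy $r_j=r(x_j)\leq1$. The \emph{blow-up at $x_j$} is obtained
by multiplying all lengths by $1/r_j$, and taking Klein coordinates in which
$x_j$ stays bounded. It satisfies $H(x_j)=n-1$ and
\begin{equation}\label{eq:rescaled}
 G\geq-\omega_j,\qquad|\nabla A|^2\leq D(G+r_j^2)(H+r_j)^2,\qquad
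 |\nabla^mA|\leq D(H+r_j)^{m+1}.
\end{equation}
Suppose that, for each $R$, the rescaled $H$ is bounded on $B(x_j,R)$ uniformly
in $j$. Then a subsequence converges locally in $C^{\ell+1}$, as pointed
immersions, to a complete connected hypersurface $\Sigma$ of $\R^{n+1}$. This
is the usual consequence of local graph representations and the
Arzel\`a--Ascoli theorem.

We use Sacksteder's theorem \cite{Sac60}: a complete connected immersed
$C^{n+1}$ hypersurface of $\R^{n+1}$, whose sectional curvatures are
nonnegative and not all zero, is embedded as the boundary of a closed convex
set.

\begin{lemma}\label{lem:limit}
Let $\Sigma$ be a limit of blow-ups.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\Sigma$ bounds a closed convex set $K$. If $K$ contains a line, then
$\Sigma$ is the unit cylinder $\Sph^{n-1}\times\R$.
\item If $r_j\to0$ and $\Sigma$ is noncompact, then $H>0$ on $\Sigma$, and the
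blow-ups of $\Sigma$ along any divergent sequence of points subconverge to the
unit cylinder.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $\Sigma$ we have $G\geq0$ and $H\geq0$, so $A\geq0$ by \eqref{eq:G}. The
scalar curvature $H^2-|A|^2$ is positive at the base point. Hence Sacksteder's
theorem applies. If $K$ contains a line, then $\Sigma=\Sigma'\times\R$, and
$G\geq0$ forces $\Sigma'$ to be totally umbilic. It is not flat and has
dimension at least two, so it is a round sphere.

(ii) Now $|\nabla A|^2\leq DGH^2\leq DH^4$. Hence $H>0$, the function $1/H$ is
Lipschitz, and $|\nabla(G/H^2)|\leq CH$. The conditions $A\geq0$, $G\geq0$ and
$H=1$ exclude $\lambda_2=0$. So $\lambda_2\geq cH$ by compactness, and
\eqref{eq:G} gives $\det A\geq cGH^{n-2}$. The Gauss map of a convex
hypersurface is injective on $\{\det A>0\}$. Therefore
\begin{equation}\label{eq:total}
 c\int_\Sigma GH^{n-2}d\mu\leq\int_\Sigma\det A\,d\mu\leq|\Sph^n|.
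\end{equation}

Suppose that $G/H^2\geq2\delta>0$ along a divergent sequence $q_i$. For a small
fixed $s>0$, on $B(q_i,s/H(q_i))$ we have $G/H^2\geq\delta$, and $H$ is
comparable to $H(q_i)$. Each of these balls thus contributes a fixed amount to
\eqref{eq:total}. Since $1/H$ is Lipschitz and $s$ is small, the balls leave
every compact set. This is a contradiction.

Thus $G/H^2\to0$ at infinity. The same follows for $|\nabla A|/H^2$ and
$|\nabla(1/H)|$, so $1/H$ grows sublinearly. For any divergent sequence $q_i$
and any $R$, the balls $B(q_i,R/H(q_i))$ therefore leave every compact set,
and $H/H(q_i)\to1$ on them. Hence the blow-ups at $q_i$ subconverge to a
complete hypersurface with $\nabla A=0$, $G=0$ and $H=n-1$. A complete
hypersurface with $\nabla A=0$ is a product of a round sphere and a Euclidean
space \cite{Law69}. The other two conditions identify it as the unit cylinder.
\end{proof}

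\begin{lemma}\label{lem:compact}
Every sequence of blow-ups has a convergent subsequence.
\end{lemma}

\begin{proof}
Work in the blow-ups at $x_j$, and suppose that $\sup_{B(x_j,R)}H\to\infty$
along a subsequence. By \eqref{eq:rescaled}, the curvature is bounded on a
ball of fixed radius about $x_j$, so $|B(x_j,1)|\geq c$. By \eqref{eq:G} and
the Gauss equation, all sectional curvatures are at least $-1$. The
Bishop--Gromov inequality gives $v>0$, independent of $j$, such that
\begin{equation}\label{eq:volume}
 |B(q,s)|\geq vs^n
\end{equation}
for all $q\in B(x_j,R+2)$ and $s\leq1$.

Let $q_j$ maximize $H(q)\bigl(R+1-d(x_j,q)\bigr)$, and put
$\rho_j=R+1-d(x_j,q_j)$. Then $\rho_jH(q_j)\to\infty$, and $H\leq2H(q_j)$ on
$B(q_j,\rho_j/2)$. So the blow-ups at $q_j$ subconverge, and the radii at $q_j$
tend to zero. The limit satisfies \eqref{eq:volume} for all $q$ and $s$. In
particular it is noncompact. By Lemma~\ref{lem:limit}(ii) and scale
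invariance, the cylinder also satisfies \eqref{eq:volume} for all $s$, which
is false.
\end{proof}

\subsection{Fillings}

A \emph{filling} of a closed hypersurface $N$ is a compact manifold $W$ with
$\partial W=N$, together with an immersion $W\to\Hh^{n+1}_\kappa$ which extends
that of $N$ and for which $\nu$ points outward. When we build a filling by
gluing regions, it receives the smooth structure pulled back from
$\Hh^{n+1}_\kappa$.

\begin{lemma}\label{lem:morse}
Let $N$ be closed and connected, with $\lambda_2>0$. Then every filling $W$ of
$N$ is an orientable manifold obtained from a ball by attaching $k\geq0$
one-handles. Consequently $N$ is diffeomorphic to the connected sum of $k$
copies of $\Sph^{n-1}\times\Sph^1$, or to $\Sph^n$ if $k=0$, and $\pi_1(N)$ is
free of rank $k$.
\end{lemma}

\begin{proof}
Use the Euclidean geometry of Klein coordinates, in which $\lambda_2>0$ still
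holds. Since $W$ immerses in $\R^{n+1}$, it is orientable and has no closed
component. So it is connected. A generic linear function $h$ with $|dh|=1$ has
no critical point on $W$ and restricts to a Morse function on $N$.

By Morse theory for manifolds with boundary \cite{Bra74}, the sublevel sets of
$h$ in $W$ change only at those critical points of $h|_N$ where the gradient
of $h$ points into $W$. At such a point a handle is attached, whose index is
that of $h|_N$. There the gradient is $-\nu$, so the Hessian of $h|_N$ is $A$
and the index is at most one. Thus $W$ is built from balls and one-handles.
Joining the balls along a spanning tree leaves one ball with one-handles.
\end{proof}

\subsection{Neck detection}

\begin{definition}
A point $x$ is the \emph{center of an $\eps$-neck} if $\kappa r(x)\leq\eps^2$
and the following holds after lengths are multiplied by $1/r(x)$. There are
Klein coordinates $(y,z)\in\R^n\times\R$ with $z(x)=0$, in which a
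neighborhood of $x$ is mapped diffeomorphically onto
\begin{equation}\label{eq:neck}
 \bigl\{|y|^2=1+w(y/|y|,z),\ |z|\leq1/\eps\bigr\},\qquad\|w\|_{C^2}\leq\eps .
\end{equation}
The sphere $S_x=\{z=0\}$ in this neighborhood is the \emph{section} of the
neck. A neck with $r(x)=1$ is a \emph{unit} neck.
\end{definition}

The condition on $\kappa$ makes the ambient metric near \eqref{eq:neck}
Euclidean up to $O(\eps^2)$ in every $C^m$ norm.

\begin{theorem}[Neck detection]\label{thm:neck}
For every sufficiently small $\eps>0$ there are $\Lambda<\infty$ and
$\omega>0$, depending on $n$, $D$ and $\eps$, with the following property. If
$N$ is connected and $\omega$-controlled and $\max H\geq\Lambda$, then either
$N$ contains a unit $\eps$-neck, or $N$ has a filling and is diffeomorphic to
$\Sph^n$ or $\Sph^{n-1}\times\Sph^1$.
\end{theorem}

\begin{proof}
Otherwise there are counterexamples $N_j$ with $\omega_j\to0$ and
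$\max H\to\infty$. We pass to subsequences freely, take $j$ large, and drop
it from the notation.

\smallskip
\textbf{Step 1. A first neck.} Blow up at a maximum of $H$. If the limit is
compact, it is a convex sphere. Then $N$ is an embedded standard sphere, filled
by the domain it encloses, and is not a counterexample. So the limit is
noncompact. Lemma~\ref{lem:limit}(ii) and a diagonal argument give points
$o\in N$ with $r(o)\to0$ at which the blow-ups converge to the cylinder.

Let $U$ be the connected component containing $o$ of the set of centers of
$\eps$-necks. Since there is no unit neck, $r<1$ on $U$. Choose a maximal set
$\mathcal F\subset U$ which contains $o$ and for which the balls $B(x,4r(x))$,
$x\in\mathcal F$, are disjoint. This set is finite. Fix a neck at each of its
points. The sections $S_x\subset B(x,4r(x))$ are disjoint.

\smallskip
\textbf{Step 2. A chain of tubes.} Suppose that a section $S_{x'}$ meets the
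part $|z|\leq50$ of the neck at $x$. At a common point, $A$ determines the
radius and the axial direction of both necks up to a relative error
$O(\eps)$. The totally geodesic hyperplane containing $S_{x'}$ is therefore
almost orthogonal to the axis of the neck at $x$. It cuts this neck in a graph
over $S_x$. Both this graph and $S_{x'}$ are components of the preimage of the
hyperplane in $N$, so they coincide.

In this situation, the region of the neck between $S_x$ and $S_{x'}$ is a copy
of $\Sph^{n-1}\times[0,1]$. Call it a \emph{tube} if it contains no further
section. Starting from $S_o$, pass through adjacent tubes in both directions
for as long as possible. If this chain closes up, it is open and closed in
$N$. Then $N$ is an $\Sph^{n-1}$-bundle over a circle, and
$\pi_1(N)=\mathbb Z$.

\smallskip
\textbf{Step 3. The ends of the chain.} Suppose instead that the chain ends at
$S_x$, with no tube on the side $z>0$. Then no section meets the part
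$0<z\leq50$ of this neck. By Lemma~\ref{lem:compact}, the blow-ups at $x$
converge, in the coordinates of the neck, to a convex hypersurface
$\Sigma=\partial K$.

The limit $\Sigma$ is not a cylinder. If it were, all points of the neck with
$|z|\leq25$ would be centers of $\eps$-necks, and so would lie in $U$. Take
such a point $q$ with $z=25$. By maximality, $B(q,4r(q))$ meets
$B(x',4r(x'))$ for some $x'\in\mathcal F$. Overlapping necks have almost equal
radii, so $d(q,x')\leq9r(x)$. Then $S_{x'}$ meets $\{0<z\leq50\}$, a
contradiction.

By Lemma~\ref{lem:limit}(i), $K$ contains no line. The boundary of the convex
set $K\cap\{z=0\}$ contains the limit of the spheres $S_x$, so this set is the
disc bounded by that sphere. One of the sets $K\cap\{\pm z\geq0\}$ is then
compact. Indeed, otherwise segments joining distant points of the two sets
would pass through the disc and subconverge to a line. It follows that $S_x$
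bounds a disc $\mathcal D\subset N$ which is embedded in one of the half-spaces
$\{\pm z\geq0\}$. Its diameter is at most $Cr(x)$, and $H\leq CH(x)$ on it,
with $C$ independent of $j$.

We claim that $o\notin\mathcal D$. Otherwise $d(x,o)\leq Cr(x)$ and
$r(x)\leq Cr(o)$. Since $1/\hH$ is Lipschitz and $r(o)<1$, we also get
$r(o)\leq C'r(x)$. The blow-up limits at $x$ and at $o$ are then homothetic.
This is impossible, because only one of them is a cylinder.

Hence $\mathcal D$ lies on the side of $S_x$ opposite to the chain. The same
holds at the other end. So $N$ is the union of the chain and two discs, and it
is simply connected.

\smallskip
\textbf{Step 4. The filling.} Span each section by the flat disc in its
hyperplane. Each tube and each end disc, closed up by these flat discs, bounds
a compact region for which $\nu$ points outward. Near a common flat disc, two
adjacent regions lie on opposite sides of it. Gluing the regions along the
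flat discs gives a filling of $N$. Since $\pi_1(N)$ is trivial or $\mathbb Z$,
Lemma~\ref{lem:morse} shows that $N$ is diffeomorphic to $\Sph^n$ or
$\Sph^{n-1}\times\Sph^1$. So $N$ is not a counterexample.
\end{proof}

\section{Estimates for flows with surgery}\label{sec:surgery}

\subsection{The standard replacement}

Let $\psi$ be the smooth function with $\psi(s)=0$ for $s\leq0$ and
$\psi''(s)=e^{-1/s}$ for $s>0$. Since $\psi''$ is increasing and less than one,
\begin{equation}\label{eq:psi}
 \psi'\leq s\psi'',\qquad\psi\leq s^2\psi'',\qquad(\psi')^2\leq2\psi
 \qquad(s\geq0).
\end{equation}
Also $\psi(1)<\frac12$ and $\psi(4)>1$. The \emph{standard cap} is the convex
hypersurface $\{|y|^2+\psi(s)=1,\ s>0\}$ in $\R^n\times\R$. Its \emph{tip} is
the point with $y=0$.

Fix a cutoff function $\chi$ with $\chi=1$ for $s\leq\frac12$ and $\chi=0$ for
$s\geq1$. The \emph{standard replacement} removes the part $|z|<10$ of a unit
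neck \eqref{eq:neck} and inserts the two caps
\begin{equation}\label{eq:cap}
 |y|^2+\psi(s)=1+\chi(s)\,w(y/|y|,z),\qquad s=10-|z|>0 .
\end{equation}
The result is a smooth closed hypersurface.

\begin{lemma}\label{lem:cap}
There are $\eps_0>0$, $B\geq n$ and $p_1$, depending only on $n$, such that the
replacement of a unit $\eps$-neck with $\eps\leq\eps_0$ has the following
properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The area decreases by at least $|\Sph^{n-1}|$, and the caps lie in the
open solid neck $\{|y|^2<1+w\}$. Each point of a cap is joined to the tip by a
curve in the cap of length at most $6$. At the tip, $\lambda_1\geq\frac12$.
\item On the caps, $1\leq H\leq B$, $\sigma\geq H/n$ and $G\geq-\frac14$.
Moreover $|\nabla^mA|\leq B$ there for $m\leq\ell$, provided that
\begin{equation}\label{eq:regular}
 \|w\|_{C^{\ell+2}(\{|z|\leq10\})}\leq1 .
\end{equation}
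\item The minimum of $H$ does not decrease. For all $\eta>0$ and $p\geq p_1$,
the integral $I_{\eta,p}$ does not increase.
\end{enumerate}
\end{lemma}

\begin{proof}
The standard cap is a level set of a function with Hessian
$\operatorname{diag}(2,\dots,2,\psi'')$, where $0<\psi''<1$. So $n-1$ of its
principal curvatures equal $\mu=2\bigl(4|y|^2+(\psi')^2\bigr)^{-1/2}$, and the
remaining one, $\lambda$, lies in $(0,\mu]$. At the tip $\lambda=\mu$. By
\eqref{eq:psi}, $\mu\geq1$. Hence on the standard cap
\begin{equation}\label{eq:model}
 H>n-1,\qquad\sigma\geq\frac H{n-1},\qquad
 G=2\lambda\mu-\frac{n-2}{n-1}\lambda^2>0 .
\end{equation}
Its meridians have length less than $5$, so its area is less than
$5|\Sph^{n-1}|$. The removed area is close to $20|\Sph^{n-1}|$. The caps
\eqref{eq:cap} converge in $C^2$ to the standard cap as $\eps\to0$, and under
\eqref{eq:regular} they are bounded in $C^{\ell+2}$. They lie in the solid neck
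once $\eps<\psi(\frac12)$. This proves (i) and (ii).

For (iii), consider first the region $0<s\leq s_0\leq\frac12$, where $w$ is
replaced by $w-\psi$. On a graph \eqref{eq:neck}, the quantities $H$, $f$ and
the density of $H^{n+1}d\mu$ are smooth functions of $\kappa$, the base point,
and the $2$-jet of $w$. At $\kappa=0$ and the zero jet, lowering $w_{zz}$ by
$t$ changes the principal curvatures to $(t/2,1,\dots,1)$. Under this
variation $H$ has derivative $\frac12$ and $f$ has derivative $-(n-1)^{-2}$.

By \eqref{eq:psi}, subtracting $\psi$ lowers $w_{zz}$ by $\psi''$ and changes
the rest of the jet by $O(s\psi'')$. By the mean value theorem, we can fix
$s_0,c,C>0$, depending only on $n$, such that for small $\eps$ and $s\leq s_0$
the new quantities satisfy
\[
 \widetilde H\geq H,\qquad\widetilde f\leq f-c\psi'',\qquad
 \widetilde H^{n+1}d\widetilde\mu\leq e^{C\psi''}H^{n+1}d\mu .
\]
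Since $f-\eta\leq1$ on the neck,
$(\widetilde f-\eta)_+\leq e^{-c\psi''}(f-\eta)_+$. The contribution of this
region to $I_{\eta,p}$ therefore does not increase if $p\geq p_1:=C/c$.

On the compact region $s\geq s_0$, the strict inequalities in \eqref{eq:model}
persist for small $\eps$. There $\widetilde f<0$, so this region contributes
nothing to $I_{\eta,p}$. Also $\widetilde H$ exceeds $n-1$, which is the value
of $H$ at the center of the neck.
\end{proof}

From now on $B$ is this constant, and $D=D(n,B)$ is given by
Proposition~\ref{prop:derivative}. Both depend only on $n$.

\subsection{The cylindrical and derivative estimates}

Let $X_0$ be a closed connected hypersurface of $\Hh^{n+1}$ satisfying
\eqref{eq:hyp}. Multiplying lengths by $1/\kappa$, we regard it as a
hypersurface of $\Hh^{n+1}_\kappa$. Fix $\eps\leq\eps_0$ and $\Lambda>B$.

Call a flow on $[0,T]$ starting from this hypersurface \emph{admissible} if
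$H\leq2\Lambda$, and if it is a smooth mean curvature flow apart from finitely
many operations. An operation is the removal of a component, or the standard
replacement of a unit $\eps$-neck satisfying \eqref{eq:regular}. Several
operations may be performed in succession at one time. The intermediate
hypersurfaces count as part of the flow.

\begin{proposition}\label{prop:control}
Let $0<\omega\leq\frac14$. If $\kappa$ is small enough, depending on $X_0$,
$\Lambda$ and $\omega$, then every hypersurface of an admissible flow is
$\omega$-controlled and satisfies $|A|^2\leq nH^2$. Moreover, the flow can be
nonempty only at times less than $T_*\kappa^{-2}$.
\end{proposition}

\begin{proof}
We begin in the original scale. There the caps have $\sigma\geq H/n$ and
$H\geq1/\kappa\geq n^2$. By \eqref{eq:sufficient} and
Proposition~\ref{prop:pinch}, condition \eqref{eq:pinch} holds throughout, and
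so does \eqref{eq:two-convex}. No operation decreases $\min H$, so
\eqref{eq:ode} bounds the time by $T_*$.

Put $\eta=\omega/(16\Lambda^2)$ and $p=\max\{n,p_0,p_1\}$. No operation
increases the area or $I_{\eta,p}$. Proposition~\ref{prop:integral} and
Gronwall's inequality give $I_{\eta,p}\leq C_*$, where
$C_*=C_*(X_0,\Lambda,\omega)$. In $\Hh^{n+1}_\kappa$, to which we now return,
this reads
\begin{equation}\label{eq:small}
 I_{\eta,p}\leq C_*\kappa .
\end{equation}

For small $\kappa$, the initial hypersurface has $G\geq-\frac14$ and
$|\nabla^mA|\leq B$ for $m\leq\ell$. As long as $G\geq-\frac12$,
Proposition~\ref{prop:derivative} gives \eqref{eq:derivative}. Then $|A|$ and
$|\nabla G|$ are bounded in terms of $n$ and $\Lambda$.

Suppose that during this period $G(x)<-\omega$ at some point. Then
$G\leq-\omega/2$ on a ball about $x$ of area at least $c(n,\Lambda,\omega)>0$.
On this ball $f=-G/H^2\geq2\eta$ and $nH^2\geq|A|^2\geq\omega/2$. Thus
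$I_{\eta,p}$ has a positive lower bound independent of $\kappa$. For small
$\kappa$ this contradicts \eqref{eq:small}.

So $G\geq-\omega\geq-\frac14$ for as long as $G\geq-\frac12$. Since
$G\geq-\frac14$ on new caps, the bound $G\geq-\frac12$ is never lost.
\end{proof}

\subsection{Regularity of unit necks}

It remains to see that condition \eqref{eq:regular} holds automatically.

\begin{lemma}\label{lem:regular}
Let $\eps$ be small enough, depending only on $n$, and consider an admissible
flow of controlled hypersurfaces. Then every unit $\eps$-neck at a time
$T\geq1$ satisfies \eqref{eq:regular}. Its \emph{middle half}
$\{|z|\leq1/(2\eps)\}$ meets no cap inserted at time $T$.
\end{lemma}

\begin{proof}
By \eqref{eq:evol} and \eqref{eq:derivative}, $|\nabla_tA|\leq C\hH^3$, and
hence $|\partial_t\hH^{-2}|\leq C$. So there is $\theta=\theta(n)\in(0,1)$ with
the following property. If a point with $H\leq B$ is followed forward or
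backward under the smooth flow for time at most $\theta$, then its principal
curvatures change by at most $\frac14$, and the lengths of its tangent vectors
change by a factor of at most $2$.

Follow a cap for time at most $\theta$ after its insertion. As long as it has
not been altered, its tip has $\lambda_1\geq\frac14$ and lies within distance
$12$ of all its points. On a unit $\eps$-neck, $\lambda_1=O(\eps)$. So the tip
lies in no such neck, and the cap does not meet the middle half of one. In
particular no replacement alters the cap during this time, although it may be
discarded as a whole.

It follows that the middle half of a unit $\eps$-neck at time $T$ has moved by
smooth mean curvature flow during $[T-\theta,T]$. On it $|A|$ and $|\nabla A|$
are bounded in terms of $n$. The standard interior estimates for
\eqref{eq:evol-der}, as in \cite{EH91}, give $|\nabla^mA|\leq C(n,m)$ for all
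$m$ on $\{|z|\leq1/(4\eps)\}$ at time $T$. So $w$ is bounded there in every
$C^m$ norm, independently of $\eps$. By interpolation with
$\|w\|_{C^2}\leq\eps$, each of these norms tends to zero with $\eps$.
\end{proof}

\section{Construction of a terminating flow}\label{sec:existence}

\begin{theorem}\label{thm:existence}
Every closed connected hypersurface of $\Hh^{n+1}$ satisfying \eqref{eq:hyp}
admits a mean curvature flow with surgery which terminates after finitely many
surgery times. Along the flow $\lambda_2>0$ and $H>0$, and every discarded
component has a filling.
\end{theorem}

\begin{proof}
Choose $\eps$ small enough for Theorem~\ref{thm:neck} and
Lemmas~\ref{lem:cap} and~\ref{lem:regular}. Next take $\Lambda>B$ and $\omega$
from Theorem~\ref{thm:neck}. Finally choose $\kappa$ so small that
Proposition~\ref{prop:control} applies, and that the rescaled smooth flow
exists on $[0,1]$ with $H<\Lambda$.

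Run the smooth flow until $\max H=2\Lambda$. This time is reached, because
$|A|^2\leq nH^2$ and the duration of the flow is bounded. As long as some
component has $\max H\geq\Lambda$, perform one of the following operations on
it.
\begin{itemize}[leftmargin=*]
\item If it contains a unit $\eps$-neck, replace that neck.
Lemma~\ref{lem:regular} provides \eqref{eq:regular}.
\item Otherwise discard it. By Theorem~\ref{thm:neck}, it has a filling and is
diffeomorphic to $\Sph^n$ or $\Sph^{n-1}\times\Sph^1$.
\end{itemize}
Each operation leaves the flow admissible. So the new hypersurface is again
$\omega$-controlled, by Proposition~\ref{prop:control}. When all remaining
components have $H<\Lambda$, restart the smooth flow and repeat.

The area never increases, and each replacement lowers it by at least
$|\Sph^{n-1}|$. Hence there are finitely many replacements. Each adds at most
one component, so there are finitely many operations in all. A nonempty
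hypersurface always leads to a further operation. Thus the last operation
leaves the empty set.

By Lemma~\ref{lem:regular}, the middle half of each neck used at a given time
belongs to the hypersurface reached by the smooth flow. It does not contain
the center of any neck cut before it at that time. So the parts
$|z|\leq1/(5\eps)$ of these necks are pairwise disjoint. The operations at one
time therefore amount to a simultaneous replacement of disjoint necks,
followed by the removal of components. In the original scale all these necks
have radius $\kappa$.
\end{proof}

\section{Topology and proof of Theorem~\ref{thm:main}}\label{sec:topology}

By Lemma~\ref{lem:hyp}, $X_0$ satisfies \eqref{eq:hyp}.
Theorem~\ref{thm:existence} gives the flow in (i).

Suppose that $n=3$ and $\tau=2$. Then $\BiRic_2(e_1,e_2)=\Ric(e_3,e_3)$ for
every orthonormal frame, so the Ricci curvature is positive. The inequalities
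$\lambda_i(H-\lambda_i)>2$ and $H>0$ force $\lambda_i>0$. By Sacksteder's
theorem in Klein coordinates, $X_0$ is a convex embedding. Andrews and Chen
\cite[Theorem~2]{AC17} proved that mean curvature flow contracts a closed
embedded hypersurface of $\Hh^{n+1}$ with positive Ricci curvature to a round
point. This completes (i).

For (ii), we construct fillings backward in time, starting from the empty set.
When a component is restored, we add its filling. To undo a replacement, we
take the closed region of the solid neck between the two caps and glue it to
the filling along the caps. This region lies on their outer side, so the
result fills the hypersurface before the replacement. To undo a smooth flow
$X:N\times[t_0,t_1]\to\Hh^{n+1}$, we glue $N\times[t_0,t_1]$ to the filling
along $N\times\{t_1\}$. Since $\partial_tX=-H\nu$ with $H>0$, the map $X$ is an
immersion, and it extends the filling on the outer side. After finitely many
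steps we obtain a filling of $X_0$. Lemma~\ref{lem:morse} now gives (ii).

For (iii), note that the outward normal of $\Omega_0$ has $H>0$ at a point
farthest from a fixed origin. So this normal is $\nu$, and $\Omega_0$ is a
filling. By Lemma~\ref{lem:morse}, it is a ball with finitely many one-handles
attached.

It remains to show that each hypersurface $N$ of the flow is embedded and
bounds a compact domain $\Omega$ with outward normal $\nu$. The smooth flow
preserves this property, by the maximum principle. So does the removal of a
component. Indeed, by the farthest-point argument, $\nu$ points out of the
bounded region enclosed by each component of $N$. Hence the components are not
nested, and $\Omega$ is the disjoint union of these regions.

Consider a replacement, in the coordinates of its neck, and let
$V=\{|y|^2<1+w,\ |z|\leq20\}$. The set $Y=V\setminus\operatorname{int}\Omega$ is
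compact, because the points of $V$ near the neck lie in
$\operatorname{int}\Omega$. Suppose that $Y$ meets $\{|z|\leq10\}$. Then
$\zeta=|y|^2-z^2$ attains its maximum over $Y$ at a point $q$ with $|z|<20$.
Since $\zeta$ has no local maximum in $\R^{n+1}$, we have $q\in N$. Near $q$,
the set $Y$ is the outer side of $N$. In the Euclidean geometry of the
coordinates, the gradient of $\zeta$ at $q$ is therefore $-\gamma\nu$ with
$\gamma\geq0$, and
\[
 \operatorname{Hess}\zeta+\gamma A\leq0\quad\text{on }T_qN .
\]
The ambient Hessian of $\zeta$ is positive definite on $T_qN\cap\{dz=0\}$. So
$A$ is negative definite on this space, whose dimension is at least
$n-1\geq2$. This contradicts $\lambda_2>0$.

Thus $V\cap\{|z|\leq10\}$ lies in the interior of $\Omega$. By
Lemma~\ref{lem:cap}(i), the caps meet no other part of $N$. The new
hypersurface is embedded, and it bounds the domain obtained from $\Omega$ by
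removing the region between the caps. This proves (iii). \qed

\end{document}
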